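\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\N}{\mathcal{N}}

\begin{document}
\title{Breakdown of the Meissner effect at an infinite cascade of zero exceptional points in non-Hermitian multiband BCS models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In non-Hermitian field theories, the Higgs mechanism fails at the zero exceptional point, where a massive mode coalesces with the Goldstone mode. We study the corresponding failure of the Meissner effect in the mean-field theory of non-Hermitian multiband BCS models, without a Ginzburg-Landau expansion. We prove that when one zero-temperature gap crosses the imaginary axis non-degenerately, the superfluid stiffness vanishes at infinitely many finite-temperature points, which accumulate at the crossing. All gaps stay nonzero, and for coupled bands with a single Goldstone mode these points are zero exceptional points. For the two-band model with two-body loss and weak interband coupling, we determine every such point of the proximity-induced state. Each is continuously connected to the Hermitian superconductor and is protected by a winding number. The loss needed for a breakdown tends to zero with the interband coupling.
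\end{abstract}

\section{Introduction}
A non-Hermitian matrix can lose an eigenvector at special values of its parameters, called exceptional points \cite{kato}. In a field theory with a spontaneously broken continuous symmetry, this can happen to the Goldstone mode itself. Alexandre, Ellis, Millington and Seynaeve extended the Goldstone theorem to $\mathcal{PT}$-symmetric scalar theories \cite{aems}. Mannheim observed that the Goldstone mode can belong to a Jordan block of the mass matrix, in which case it has zero norm and the gauge boson stays massless \cite{mannheim}. Fring and Taira named this the zero exceptional point (0EP) and treated non-Abelian symmetries \cite{ft1,ft2}.

In a superconductor, the role of the squared gauge boson mass is played by the superfluid stiffness $\rho$, the coefficient in the London equation. Non-Hermiticity arises from two-body loss, which makes the pairing interaction complex. Yamamoto \emph{et al.} constructed the corresponding mean-field theory and found a zero-temperature transition at which the gap becomes purely imaginary \cite{yamamoto}. Li \emph{et al.} related this transition to Yang-Lee zeros \cite{li}. Tamura \emph{et al.} calculated the stiffness of one band with prescribed non-Hermitian mean fields. They found that its real part can be negative when the gap is nearly imaginary, and they observed finite-temperature oscillations numerically for $p$- and $d$-wave pairing \cite{tamura}.

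The closest work to ours is that of Taira \cite{taira}, who proposed that a BCS band coupled to a lossy free band loses its Meissner effect at a 0EP while the gaps stay finite. The argument uses a truncated Ginzburg-Landau model and yields one exceptional temperature. Whether the phenomenon is general was left open. Its existence in that model also needs a new argument. The stiffness is complex, so its vanishing imposes two real conditions, and these cannot both hold in the regime treated in Ref.~\cite{taira} (Appendix~\ref{app:check}).

In this paper, we work with the untruncated gap equations and show that the breakdown does occur, at low temperature and infinitely many times. Theorem~\ref{th:general} establishes this for any number $N\ge2$ of bands, with no expansion in the interband coupling or the loss. Theorem~\ref{th:two} lists all breakdown points of the proximity-induced state in the model of Ref.~\cite{taira}. Theorem~\ref{th:ep} identifies the breakdown with the 0EP at any temperature, without an anti-linear symmetry. Like the results of Refs.~\cite{yamamoto,tamura,taira}, these are statements about mean-field theory.

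Section 2 sets up the gap equation, the London equation and the mass matrix. Section 3 contains the theorems, and the two longer proofs are in Appendices~\ref{app:roots} and~\ref{app:gap}. The main conclusion is the following: \textit{the zero-temperature exceptional transition of a multiband superconductor is an accumulation point of 0EPs, at each of which the Meissner effect breaks down.}

\section{The non-Hermitian multiband mean-field theory}
\subsection{Many-body Hamiltonian}
Consider $N$ isotropic bands with dispersions $\xi_j(\vec p)$, Fermi velocities $v_j$ and densities of states per spin $\nu_j$. The Hamiltonian is
\begin{equation}
H=\sum_{j,\vec p,\sigma}\xi_j(\vec p)\,c^\dagger_{j\vec p\sigma}c_{j\vec p\sigma}
-\sum_{i,j}G_{ij}\int d^3r\;c^\dagger_{i\uparrow}c^\dagger_{i\downarrow}c_{j\downarrow}c_{j\uparrow},
\end{equation}
where $G$ is an invertible complex symmetric matrix. Its imaginary part describes two-body loss when quantum jumps are discarded. Up to a phase convention for the second band, the model of Ref.~\cite{taira} is
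\begin{equation}\label{G2}
G=\begin{pmatrix}g&\mu\\ \mu&i\gamma\end{pmatrix},\qquad g,\mu>0,\quad\gamma\ge0,\qquad \delta\equiv\mu/g .
\end{equation}

Following Refs.~\cite{yamamoto,taira}, we start from $\operatorname{Tr}e^{-H/T}$ and introduce independent pair fields $\Delta_j$ and $\overline\Delta_j$. For static fields, the effective action is
\begin{equation}\label{action}
S_{\rm eff}=\frac1T\int d^3r\;\overline\Delta^{\mathsf T}G^{-1}\Delta
-\sum_j\operatorname{Tr}\log\begin{pmatrix}i\omega_n-\xi_j&-\Delta_j\\-\overline\Delta_j&i\omega_n+\xi_j\end{pmatrix},
\qquad\omega_n=(2n+1)\pi T .
\end{equation}
We use the standard BCS treatment of the momentum integrals: $\nu_j$ and $v_j$ are constant, and the cutoff $\omega_D$ is kept only in the logarithmically divergent term. The resulting equations (\ref{gap}), (\ref{f}) and (\ref{rho}) define the model to which the theorems refer.

\subsection{The gap equation}
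A uniform saddle point satisfies $\N\Delta=\N\overline\Delta=0$. Here $\N=G^{-1}-\operatorname{diag}(\nu_jf_j)$, and $f_j$ is the BCS pair susceptibility, a function of $\overline\Delta_j\Delta_j$ and $T$. If $\N$ has rank $N-1$, then $\overline\Delta$ is proportional to $\Delta$, and the symmetry $(\Delta,\overline\Delta)\to(\zeta\Delta,\overline\Delta/\zeta)$ makes the two equal. This rank condition is automatic for (\ref{G2}), since $\N_{12}\neq0$. We therefore set $\overline\Delta=\Delta\in\mathbb C^N$. The gap equation is
\begin{equation}\label{gap}
\Delta=G\Psi,\qquad\Psi_j=\nu_j\Delta_jf_j,\qquad f_j=f(\Delta_j,T),
\end{equation}
where
\begin{equation}\label{f}
f(\Delta,T)=\ln\frac{2e^{C_E}\omega_D}{\pi T}+2\pi T\sum_{n\ge0}\left(\frac1{\sqrt{\omega_n^2+\Delta^2}}-\frac1{\omega_n}\right)
\equiv\ln\frac{2\omega_D}{\Delta}+R(\Delta/T).
\end{equation}
Here $C_E$ is Euler's constant, and we use principal branches. The function $f$ is even in $\Delta$ and analytic for $\Delta^2\notin(-\infty,-\pi^2T^2]$. We call a solution \emph{regular} if the Jacobian of $\Delta\mapsto\Delta-G\Psi$ is nonzero there.

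\subsection{The London equation and the mass matrix}
Write the fields as $\Delta_j+\phi_j\pm i\chi_j$, with the upper sign for $\Delta_j$ and the lower sign for $\overline\Delta_j$. At second order in (\ref{action}), the term mixing $\phi$ and $\chi$ is odd in $\omega_n$ and sums to zero. The kernel of the phase fluctuations $\chi$ at wave vector $\vec q$ is $G^{-1}-\operatorname{diag}\Pi_j(q)$, where
\[
\Pi_j(q)=T\sum_n\int\frac{d^3p}{(2\pi)^3}\frac{\omega_n^2+\Delta_j^2+\xi_+\xi_-}{D_+D_-},\qquad
\xi_\pm=\xi_j(\vec p\pm\vec q/2),\qquad D_\pm=\omega_n^2+\Delta_j^2+\xi_\pm^2 .
\]
The numerator equals $\frac12(D_++D_-)-\frac12(\xi_+-\xi_-)^2$. The kernel is therefore $\N+\alpha q^2+O(q^4)$, with $\alpha=\operatorname{diag}(\alpha_j)$ and
\begin{equation}\label{alpha}
\alpha_j=\frac{\nu_jv_j^2}{6}\,T\sum_n\int\frac{d\xi}{(\omega_n^2+\Delta_j^2+\xi^2)^2}=\frac{w_j\,h(\Delta_j/T)}{\Delta_j^2},\qquad w_j=\frac{\nu_jv_j^2}{12}.
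\end{equation}
We have introduced
\begin{equation}\label{h}
h(u)=2\pi\sum_{m=1,3,5,\dots}\frac{u^2}{(\pi^2m^2+u^2)^{3/2}},\qquad\text{so that}\qquad\Delta\,\partial_\Delta f=-h(\Delta/T).
\end{equation}
As in Ref.~\cite{taira}, the mass matrix is obtained by dividing out the gradient coefficients:
\begin{equation}\label{M}
M=\alpha^{-1}\N .
\end{equation}
The gap equation gives $M\Delta=0$, so $\Delta$ is the Goldstone vector.

A constant vector potential replaces the determinant in (\ref{action}), up to sign, by
\[
[\omega_n+i\xi_j(\vec p+e\vec A)]\,[\omega_n-i\xi_j(\vec p-e\vec A)]+\Delta_j^2 .
\]
Expanding the logarithm and integrating the diamagnetic term by parts, one finds the free-energy density
\[
2e^2\sum_j\Delta_j^2\;T\sum_n\int\frac{d^3p}{(2\pi)^3}\frac{(\vec A\cdot\nabla\xi_j)^2}{(\omega_n^2+\Delta_j^2+\xi_j^2)^2}=4e^2\rho A^2 .
\]
For each band this agrees with Eq.~(11) of Ref.~\cite{tamura}. With the field energy $\kappa(\nabla\times\vec A)^2$, the London equation is
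\begin{equation}\label{rho}
\nabla^2\vec B=\frac{4e^2}{\kappa}\rho\,\vec B,\qquad
\rho=\Delta^{\mathsf T}\alpha\Delta=\sum_jw_j\,h(\Delta_j/T).
\end{equation}
By a breakdown of the Meissner effect we mean, as in Ref.~\cite{taira}, a solution of the gap equation with nonzero gaps and $\rho=0$.

\section{The breakdown of the Meissner effect at a cascade of zero exceptional points}
\subsection{Negative stiffness of a single band}
For real $u>0$, $1-h(u)$ is the Yosida function \cite{yosida}. Substituting $E/T=u+t$ in the usual quasiparticle integrals gives
\begin{equation}\label{int}
R(u)=-2\int_0^\infty\frac{dt}{\sqrt{t(2u+t)}\,(e^{u+t}+1)},\qquad
h(u)=1-\frac12\int_0^\infty\frac{(u+t)\,dt}{\sqrt{t(2u+t)}\,\cosh^2\frac{u+t}2}.
\end{equation}
By analytic continuation, these formulas hold for all $\re u>0$. If $\re u$ is bounded below by a positive constant, they imply
\begin{equation}\label{bounds}
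|R(u)|\le C|u|^{-1/2}e^{-\re u},\qquad|h(u)-1|\le C|u|^{1/2}e^{-\re u}.
\end{equation}
They also give, uniformly in $\im u$,
\begin{equation}\label{hasym}
h(u)=1-\sqrt{2\pi u}\;e^{-u}\,(1+o(1))\qquad(\re u\to\infty).
\end{equation}

At $T=0$, every band with $\re\Delta_j>0$ thus contributes $w_j>0$, and no breakdown occurs. For a nearly imaginary gap, however, the prefactor $\sqrt u$ competes with the Boltzmann factor, and the thermal term can cancel the whole stiffness. The following lemma, proved in Appendix~\ref{app:roots}, lists all the ways in which this can happen.

\begin{lemma}\label{lem}
Let $\re z>0$ and $|\im z|<1/4$. The solutions of $h(u)=-z$ with $u^2\notin(-\infty,-\pi^2]$ are $\pm u_k(z)$, $k\in\mathbb Z$. They are simple and depend analytically on $z$. The pair $\pm u_0$ lies in the strip $|\im u|<\pi$. For $k\ne0$, $u_k$ is the only solution in the half-strip
\[
S_k=\{u:\ \re u>0,\ |\im u-2\pi k|<\pi\}.
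\]
For real $z$, one has $u_0=iy_0$ with $0<y_0<\pi$, and $u_{-k}=u_k^*$ for $k\neq0$. As $k\to\infty$, locally uniformly in $z$,
\begin{equation}\label{uk}
u_k(z)=\ln\frac{2\pi\sqrt k}{1+z}+i\left(2\pi k+\frac\pi4\right)+o(1).
\end{equation}
\end{lemma}

It remains to show that self-consistent solutions reach these roots.

\subsection{The cascade for any number of bands}
Let $G(\gamma)$ depend smoothly on a real parameter $\gamma$. At $T=0$, the gap equation is
\begin{equation}\label{gap0}
\Delta_i=\sum_jG_{ij}(\gamma)\,\nu_j\Delta_j\ln(2\omega_D/\Delta_j).
\end{equation}
The transition of Ref.~\cite{yamamoto} occurs when a gap reaches the imaginary axis. The quasiparticle energy $\sqrt{\xi^2+\Delta_j^2}$ then vanishes at real values of $\xi$.

\begin{theorem}\label{th:general}
Let $N\ge2$. Suppose that at $\gamma=\gamma_c$, Eq.~(\ref{gap0}) has a regular solution with $\re\Delta_j>0$ for $j<N$ and $\Delta_N=ir_c$, $r_c>0$. Let $\Delta^{(0)}(\gamma)$ be its continuation, and suppose that
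\[
a=\frac{d}{d\gamma}\re\Delta_N^{(0)}\Big|_{\gamma_c}\ne0 .
\]
Then, for every sufficiently large integer $k$, Eq.~(\ref{gap}) has a solution with $\rho=0$ at a point $(\gamma_k,T_k)$ with
\begin{equation}\label{cascade}
T_k=\frac{r_c}{2\pi k}\left[1+O\!\left(\frac{\ln k}k\right)\right],\qquad
\gamma_k=\gamma_c+\frac{r_c\ln k}{4\pi a\,k}+O\!\left(\frac1k\right).
\end{equation}
The gaps of these solutions converge to the nonzero values $\Delta_j^{(0)}(\gamma_c)$.
\end{theorem}

\begin{proof}
We impose $\rho=0$ first, by setting
\[
T=\frac{s}{2\pi k},\qquad z=\frac1{w_N}\sum_{j<N}w_jh(\Delta_j/T),\qquad\Delta_N=Tu_k(z).
\]
Equation (\ref{gap}) becomes $2N$ real equations for the $2N$ real unknowns in $(\Delta_1,\dots,\Delta_{N-1},s,\gamma)$. Let $\Delta_j$ and $s$ range over small fixed complex neighborhoods of $\Delta_j^{(0)}(\gamma_c)$ and $r_c$. By (\ref{bounds}), the quantities $R(\Delta_j/T)$ for $j<N$ and $z-\sum_{j<N}w_j/w_N$ are exponentially small in $k$. By (\ref{uk}) and (\ref{bounds}),
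\[
\Delta_N=is+O(k^{-1}\ln k),\qquad R(\Delta_N/T)=O(k^{-1}).
\]
All these functions are analytic, so Cauchy's estimate gives the same bounds for the derivatives of the error terms. Our system is therefore $O(k^{-1}\ln k)$-close, in the $C^1$ norm, to Eq.~(\ref{gap0}) with $\Delta_N=is$.

The limiting system has an invertible real Jacobian. Indeed, by regularity a null vector satisfies $d\Delta=(\partial_\gamma\Delta^{(0)})\,d\gamma$. Since $d\Delta_N=i\,ds$ is imaginary and $a\ne0$, it follows that $d\gamma=0$ and $d\Delta=0$. The inverse function theorem now gives a solution for every large $k$, within $O(k^{-1}\ln k)$ of the limiting one. This proves the formula for $T_k$.

This solution satisfies (\ref{gap0}) up to $O(1/k)$, so $\Delta_N=\Delta_N^{(0)}(\gamma_k)+O(1/k)$. Taking real parts gives $T_k\re u_k=a(\gamma_k-\gamma_c)+O(1/k)$. The formula for $\gamma_k$ follows from (\ref{uk}).
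\end{proof}

The leading terms in (\ref{cascade}) do not involve the weights $w_j$. Hence a band with an arbitrarily small share of the zero-temperature stiffness can cancel the contribution of all the others.

\subsection{All breakdown points of the two-band model}
We now take the matrix (\ref{G2}), with $0<g\nu_1<1$. Let $\Delta_{\rm BCS}(T)$ be the gap of the isolated first band, extended by zero above its critical temperature, and let $\Delta_0=\Delta_{\rm BCS}(0)=2\omega_De^{-1/g\nu_1}$. We consider the states in which the second band acquires a small gap from the first. Precisely, for a given $d>0$, a \emph{proximity solution} is a nonzero solution of (\ref{gap}) with
\[
0<T\le\omega_D,\qquad|\Delta_1-\Delta_{\rm BCS}(T)|\le d,\qquad|\Delta_2|\le d .
\]
No upper bound is placed on $\gamma$. The result involves the constants
\[
u_k=u_k(w_1/w_2)=|u_k|e^{i\theta_k},\qquad\beta_k=\theta_k-\im R(u_k),
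\]
which depend only on $w_1/w_2$.

\begin{theorem}\label{th:two}
Fix $g$, $\nu_j$, $w_j$ and $\omega_D$. For every sufficiently small $d>0$ there is a $\mu_*>0$ such that the following holds for $0<\mu<\mu_*$.
\begin{enumerate}
\item[(a)] For each $k=0,1,2,\dots$ there is exactly one proximity solution with $\gamma\ge0$, $\rho=0$ and $|\im(\Delta_2/T)-2\pi k|<\pi$. There are no other proximity solutions with $\gamma\ge0$ and $\rho=0$.
\item[(b)] Let $(\gamma_k,T_k)$ be the parameters of the $k$th solution, and let $\ell=\ln(1/\delta)$. As $\mu\to0$, uniformly in $k\ge1$,
\begin{equation}\label{gk}
\gamma_k=\frac{1+o(1)}{\nu_2(\ell\cot\theta_k+\beta_k)},\qquad
T_k=\frac{\delta\Delta_0}{|u_k|}\left(\cos\theta_k+\frac{\beta_k\sin\theta_k}{\ell}\right)(1+o(1)).
\end{equation}
For $k=0$, with $L_0=\nu_1/[\nu_2(1-g\nu_1)\delta^2]$,
\begin{equation}\label{g0}
\gamma_0=\frac{\delta\Delta_0\,(1+o(1))}{\nu_2L_0\,y_0T_0},\qquad
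T_0=\frac{2\omega_D}{y_0}\,e^{\re R(u_0)-L_0}\,(1+o(1)).
\end{equation}
\item[(c)] At fixed $\mu$, one has $\gamma_k\to\gamma_c$ and $2\pi kT_k\to r_c$ as $k\to\infty$. The limit is a zero-temperature transition that satisfies the hypotheses of Theorem~\ref{th:general} with $a<0$. As $\mu\to0$, $\gamma_c\to2/(\pi\nu_2)$ and $r_c\sim\pi\delta\Delta_0/(2\ell)$.
\item[(d)] Each of these solutions is joined to a real solution of the Hermitian model $\gamma=0$ by a continuous path of regular proximity solutions, with the same $\mu$ and with $\gamma\ge0$.
\item[(e)] Near each $(\gamma_k,T_k)$, the map $(\gamma,T)\mapsto\rho\in\mathbb C$ is an orientation-preserving diffeomorphism. In particular, $\rho$ has winding number $+1$ around that point.
\end{enumerate}
\end{theorem}

The proof is given in Appendix~\ref{app:gap}. We note four consequences.

First, there is no minimal loss. For fixed $k\ge1$, Eq.~(\ref{gk}) gives $\nu_2\gamma_k\sim\tan\theta_k/\ell\to0$ as $\mu\to0$. The breakdown can therefore occur with all dimensionless couplings small. Its temperature scale is the induced gap $\delta\Delta_0$, far below the BCS critical temperature.

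Second, the point $k=0$ satisfies the hierarchy $\gamma\gg g\gg\mu$ of Ref.~\cite{taira}. The breakdown proposed there does exist in that hierarchy, but at a temperature where the Ginzburg-Landau expansion does not apply.

Third, the limit $2/(\pi\nu_2)$ in (c) is the point at which the single-band Yang-Lee semicircle of Ref.~\cite{li} meets the imaginary axis of the coupling constant.

Fourth, by (e), each zero persists under sufficiently small changes of $G$, such as a weak attraction in the second band or a weak loss in the first. Each zero is also the end point of a curve on which $\rho$ is real and negative. On that curve, the London equation has the undamped oscillatory solutions $B\propto\cos(2e\sqrt{|\rho|/\kappa}\,x)$. Oscillatory solutions were conjectured for this model in Ref.~\cite{taira}. In Ref.~\cite{tamura}, a negative stiffness is interpreted as an instability of the uniform state.

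\subsection{Connection to the zero exceptional point}
A solution is a 0EP if the Goldstone vector belongs to a nontrivial Jordan block of $M$, that is, if $Mv=\Delta$ for some $v$. The next result rests on Mannheim's zero-norm mechanism \cite{mannheim}. It applies to the microscopic theory because the same coefficients $\alpha_j$ appear in (\ref{M}) and (\ref{rho}) at every temperature.

\begin{theorem}\label{th:ep}
Consider a nonzero solution of (\ref{gap}) for which $\N$ has rank $N-1$ and all $\alpha_j\ne0$. It is a 0EP if and only if $\rho=0$. Moreover, if $0,m_1^2,\dots,m_{N-1}^2$ are the eigenvalues of $M$, then
\begin{equation}\label{sum}
m_1^2\cdots m_{N-1}^2=\frac{\tau\rho}{\det\alpha},
\end{equation}
where $\tau\ne0$ is defined by $\operatorname{adj}\N=\tau\Delta\Delta^{\mathsf T}$.
\end{theorem}

\begin{proof}
The matrix $\N$ is symmetric, and its kernel is spanned by $\Delta$. Its adjugate therefore has the stated form, and its range is $\{y:\Delta^{\mathsf T}y=0\}$. The equation $Mv=\Delta$ reads $\N v=\alpha\Delta$, so it is solvable exactly when $\Delta^{\mathsf T}\alpha\Delta=\rho$ vanishes. Equation (\ref{sum}) is the coefficient of $s$ in $\det(s+M)=\det(\N+s\alpha)/\det\alpha$.
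\end{proof}

At the points of Theorems~\ref{th:general} and~\ref{th:two}, $h(\Delta_j/T)$ is close to $1$ for $j<N$, and $h(\Delta_N/T)=-z\neq0$. Hence all $\alpha_j$ are nonzero. In Theorem~\ref{th:general}, the rank condition holds for large $k$ whenever it holds at the zero-temperature transition, which means that the Goldstone mode is the only phase zero mode there.

In the two-band model the rank condition always holds, and the relative-phase (Leggett \cite{leggett}) eigenvalue is
\begin{equation}
m_1^2=\frac{\mu}{ig\gamma-\mu^2}\;\frac{\rho}{\alpha_1\alpha_2\Delta_1\Delta_2}.
\end{equation}
At every point $(\gamma_k,T_k)$ we thus have $M\ne0$ and $M^2=0$: the Leggett and Goldstone modes coalesce.

\section{Conclusion}
We have proved that the Meissner effect breaks down with nonzero gaps in self-consistent non-Hermitian BCS theory, and that this is a general feature of multiband models. A non-degenerate zero-temperature transition at which one gap becomes imaginary is accompanied by infinitely many breakdowns, at temperatures $T_k\simeq r_c/2\pi k$. When there is a single Goldstone mode, these are 0EPs of the mass matrix. For a BCS band weakly coupled to a lossy band, we have found all such points of the proximity-induced state and connected each to the Hermitian superconductor.

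Our results concern the static, long-wavelength linear response of mean-field saddle points. We have not shown that these saddle points dominate the complex path integral. As in Ref.~\cite{taira}, $T$ is the parameter of the ensemble $e^{-H/T}$, which need not describe a stationary state of the open system \cite{yamamoto}. Whether the cascade survives quantum jumps and order-parameter fluctuations remains open.

\appendix
\section{Roots of the stiffness function}\label{app:roots}
We prove Lemma~\ref{lem} by the argument principle. Write $u=x+iy$, and note that $h(-u)=h(u)$ and $h(u^*)=h(u)^*$. Below, $m$ is a positive odd integer.

\emph{Horizontal lines.} For $y=\pi m$ and $x>0$, we have $\cosh^2\frac{u+t}2=-\sinh^2\frac{x+t}2$. The argument of $(u+t)/\sqrt{2u+t}$ lies in $(-\pi/4,\pi/2)$. Equation (\ref{int}) therefore gives $\re h>1$ on these lines, so they contain no roots.

\emph{The cut.} Let $y>\pi$ not be an odd multiple of $\pi$. As $x\to0^+$, the terms of (\ref{h}) with $\pi m>y$ become real and the others become imaginary. The largest $m$ with $\pi m<y$ satisfies $y^2-\pi^2m^2\le4\pi y$. Hence
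\[
\im h(0^++iy)=-2\pi y^2\sum_{\pi m<y}(y^2-\pi^2m^2)^{-3/2}\le-\frac14\sqrt{\frac y\pi}<-\frac14 ,
\]
and $\im(h+z)<0$ on the cut.

\emph{Branch points.} For $u=i\pi m+\eta$ with small $\eta$,
\[
h(u)=\pi^{3/2}\sqrt{m/2}\;e^{i\pi/4}\,\eta^{-3/2}\,(1+O(\eta)).
\]

Now let $k\ge1$. Truncate $S_k$ at large $x$, where $h$ is close to $1$, and remove small quarter discs at its two left corners. We follow $\arg(h+z)$ counterclockwise along the boundary, starting at the left end of the top side. The values below hold up to errors that vanish with the radius of the discs.
\begin{itemize}
\item On the upper arc, $\arg\eta$ goes from $0$ to $-\pi/2$, and $\arg(h+z)$ goes from $\pi/4$ to $\pi$.
\item On the cut, $\arg(h+z)$ stays in $(\pi,2\pi)$ and ends at $3\pi/2$.
\item On the lower arc, $\arg\eta$ goes from $\pi/2$ to $0$, and $\arg(h+z)$ rises to $9\pi/4$.
\item On the other three sides, $\re(h+z)>0$, so the argument ends at $9\pi/4$.
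\end{itemize}
The total change is $2\pi$, so $S_k$ contains exactly one root, and it is simple. Conjugation gives the result for $k\le-1$.

For the central strip, use the rectangle $|x|\le x_{\max}$, $|y|\le\pi$, with small half discs removed at $\pm i\pi$. On its straight parts, $\re(h+z)>0$. On the upper half circle, $\arg\eta$ goes from $0$ to $-\pi$, and $\arg(h+z)$ goes from $\pi/4$ to $7\pi/4$. This contributes one turn, and by evenness so does the lower half circle. The strip thus contains two roots. Since $h(0)=0$, they form a pair $\pm u_0\neq0$ and are simple. For real $z$ they are imaginary, because $h(iy)$ runs from $0$ to $-\infty$ on $0<y<\pi$.

Simple roots depend analytically on $z$. Finally, set $u=\ln(2\pi\sqrt k)+i(2\pi k+\pi/4)+v$. By (\ref{hasym}), $h(u)\to1-e^{-v}$ locally uniformly in $v$ as $k\to\infty$. Rouch\'e's theorem gives a root with $v\to-\ln(1+z)$, locally uniformly in $z$. This root lies in $S_k$, which proves (\ref{uk}). \qed

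\section{Gap equation of the two-band model}\label{app:gap}
We prove Theorem~\ref{th:two}. The two gap equations are
\begin{equation}\label{two}
\Delta_1-g\Psi_1=\mu\Psi_2,\qquad\Delta_2-\mu\Psi_1=i\gamma\Psi_2 .
\end{equation}
The letters $b$ and $C$ denote positive constants that depend only on $g,\nu_j,w_j,\omega_D$ and may change from line to line. We first fix a small temperature $T_*$ in terms of these parameters, then take $d$ small, and finally take $\mu$ small.

\subsection{Reduction to one real equation}
\emph{Step (i): there are no zeros for $T_*\le T\le\omega_D$.} At $\Delta_1=\Delta_{\rm BCS}(T)$ and $\Delta_2=0$, the quantities $h(\Delta_1/T)/\Delta_1^2$ and $f_2$ are positive and continuous in $T$. For small $d$, a proximity solution therefore has $|h(\Delta_1/T)|\ge b|\Delta_1|^2$ and $|\arg f_2|\le\pi/3$. The latter bound implies $|1-i\gamma\nu_2f_2|\ge1/2$ for every real $\gamma$. The second gap equation then gives $|\Delta_2|\le C\mu|\Delta_1|$. Hence $\Delta_1\ne0$, and
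\begin{equation}\label{nogo}
\rho=w_1h(\Delta_1/T)\,[1+O(\mu^2)]\ne0 .
\end{equation}

\emph{Step (ii): the candidates for $T\le T_*$.} Here $\Delta_1$ lies in the disc $\mathcal D=\{|\Delta_1-\Delta_0|\le\Delta_0/4\}$. We write $\E$ for any quantity that is $O(e^{-b/T})$ together with its first derivatives in $T$ and $\Delta_1$, uniformly in all other variables. Powers of $1/T$ can be absorbed in $\E$. With $z_0=w_1/w_2$, Eq.~(\ref{bounds}) gives
\[
R(\Delta_1/T)=\E,\qquad z\equiv z_0\,h(\Delta_1/T)=z_0+\E .
\]
By Lemma~\ref{lem}, $\rho=0$ exactly when $\Delta_2=\pm Tu_k(z)$ for some $k\in\mathbb Z$.

The map $(\Delta,\gamma)\to(\Delta^*,-\gamma)$ preserves (\ref{two}). It exchanges $u_k$ with $u_{-k}$ for $k\ne0$, and $u_0$ with $-u_0$. Part (a) will therefore follow from two claims, in which $\gamma$ may have either sign:
\begin{itemize}
\item For $\Delta_2=Tu_k(z)$ with $k\ge0$, there is exactly one solution, and it has $\gamma>0$.
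\item For $\Delta_2=-Tu_k(z)$ with $k\ge1$, there is none.
\end{itemize}

To obtain the paths in (d) at the same time, we treat a larger family. Let $U$ be the union of the quarter circle $\{y_0e^{i\theta}:0\le\theta\le\pi/2\}$ and the vertical segments from $\re u_k$ to $u_k$, $k\ge1$. We consider three cases:
\[
\begin{array}{llll}
\text{(A)}&\Delta_2=Tu_k\big(z_0+\lambda(z-z_0)\big),&k\ge0,\quad0\le\lambda\le1,&u=u_k,\quad\sigma=1;\\[2pt]
\text{(B)}&\Delta_2=-Tu_k(z),&k\ge1,&u=u_k,\quad\sigma=-1;\\[2pt]
\text{(C)}&\Delta_2=Tu,&u\in U,&\sigma=1 .
\end{array}
\]
By (\ref{bounds}) and (\ref{uk}), the functions $1/u$, $R$ and $h$ are bounded on $U$. Write $u=|u|e^{i\theta}$ and $r=T|u|$. Then
\[
f(Tu,T)=L-i\beta,\qquad L=\ln\frac{2\omega_D}r+\re R(u),\qquad\beta=\theta-\im R(u).
\]

The sum in (\ref{f}) shows that $\beta>0$ for $0<\theta<\pi/2$, and that $\beta=0$ for $u=u_0$ and for real $u$. By (\ref{h}), $\beta=\int_0^\theta\re h(|u|e^{i\varphi})\,d\varphi$. The integrand is bounded, again by (\ref{bounds}) and (\ref{uk}). Also, $\theta_k$ and $\beta_k$ both tend to $\pi/2$. Therefore
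\begin{equation}\label{beta}
0\le\beta\le C\theta\quad\text{on }U,\qquad\beta_k\sin\theta_k\ge b\quad(k\ge1).
\end{equation}

By (\ref{uk}) and Cauchy's estimate, $u_k'(z)$ is bounded near $z_0$, uniformly in $k$. In all three cases we thus have
\[
\Delta_2=\sigma Tu\,(1+\E),\qquad\Psi_2=\sigma\psi+\E,\qquad\psi=\nu_2Tu\,(L-i\beta).
\]
It suffices to consider $0<r\le2d$. In this range $T\le Cd\le T_*$, $L$ is large, $L\le\ln(C/T)$, and $rL^2$ is small.

\emph{Step (iii): the first gap equation.} It reads
\[
g\nu_1\Delta_1\ln(\Delta_1/\Delta_0)=\sigma\mu\psi+\E .
\]
Since $|\ln(\Delta_1/\Delta_0)|<1/3$ on $\mathcal D$, the map
\[
\Delta_1\mapsto\Delta_1-\Delta_1\ln(\Delta_1/\Delta_0)+\frac{\sigma\mu\psi+\E}{g\nu_1}
\]
is a contraction of $\mathcal D$. There is thus a unique solution in $\mathcal D$. It is $C^1$ in $T$ and continuous in $u$ and $\lambda$. It equals $P(\sigma\mu\psi)+\E$, where $P$ is the analytic inverse of $\Delta_1\mapsto g\nu_1\Delta_1\ln(\Delta_1/\Delta_0)$ with $P(0)=\Delta_0$. In particular, $|\Delta_1-\Delta_{\rm BCS}(T)|\le C\mu+Ce^{-b/d}\le d$. From $g\Psi_1=\Delta_1-\mu\Psi_2$ we obtain
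\[
\Psi_1=\frac{\Delta_0}g+\sigma\mu\psi\,X(\sigma\mu\psi)+\E,\qquad
X(s)=\frac{P(s)-\Delta_0-s}{gs},\qquad X(0)=\frac{1-g\nu_1}{g^2\nu_1}>0 .
\]

\emph{Step (iv): the second gap equation.} It now reads $i\gamma=\Gamma(T)$. Using $1/|\psi|\le C/T$, we find
\begin{equation}\label{Gamma}
\Gamma(T)\equiv\frac{\Delta_2-\mu\Psi_1}{\Psi_2}
=\frac{1-\sigma(\delta\Delta_0/r)\,e^{-i\theta}}{\nu_2(L-i\beta)}-\mu^2X(\sigma\mu\psi)+\E .
\end{equation}
Solutions with real $\gamma$ correspond to the zeros of the real function
\[
\Phi(T)=\frac{\nu_2(L^2+\beta^2)}L\,\re\Gamma=1-\sigma W-V+\E,
\]
where
\[
W=\frac{\delta\Delta_0}r\left(\cos\theta+\frac{\beta\sin\theta}L\right)\ge0,\qquad
V=\nu_2\mu^2\left(L+\frac{\beta^2}L\right)\re X(\sigma\mu\psi)>0 .
\]
For $u=u_k$ with $k\ge1$, Eq.~(\ref{beta}) gives
\begin{equation}\label{WV}
\frac{b\mu}{rL}\le W\le\frac{C\mu}r,\qquad V\le C\mu^2L\le C\mu W .
\end{equation}
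In case (B) it follows that $\Phi\ge1-|\E|>0$, so there is no solution.

Now let $\sigma=1$, and denote $T\,d/dT$ by a dot. From $\dot r=r$, $\dot L=-1$ and $|\dot\psi|\le CrL$ we obtain
\[
\dot W\le-\left(1-\frac1L\right)W,\qquad
\frac{\dot V}V=-\frac{1-\beta^2/L^2}{L+\beta^2/L}+O(\mu rL)\le-\frac1{2L}.
\]
At a zero of $\Phi$ we have $W+V\ge1/2$, and hence
\begin{equation}\label{mono}
\dot\Phi\ge\frac1{4L}-Ce^{-b/T}>0 .
\end{equation}
Thus $\Phi$ has at most one zero. As $T\to0$, $V\to\infty$ and $\Phi\to-\infty$. At $r=d/2$, both $W$ and $V$ tend to zero with $\mu$, uniformly on $U$, so $\Phi>0$ there. There is therefore exactly one zero. It has $r<d/2$, so it gives a proximity solution, and by (\ref{mono}) it depends continuously on $u$ and $\lambda$. This proves (a), apart from the sign of $\gamma$, which we obtain next.

\subsection{Location of the zeros}
Take case (A) with $\lambda=1$.

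For $k\ge1$, Eq.~(\ref{WV}) gives $W=1+O(\mu)+\E$ at the zero. Hence $b\mu/L\le r\le C\mu$. It follows that $\E=O(e^{-b/\mu})$ and $L=\ell+O(\ln\ell)$, uniformly in $k$. The relation $W=1+O(\mu)$ is then the formula for $T_k$ in (\ref{gk}). The imaginary part of (\ref{Gamma}) gives
\[
\nu_2\gamma=\frac{\beta+(\delta\Delta_0/r)(L\sin\theta-\beta\cos\theta)}{L^2+\beta^2}+O(\mu^2)
=\frac{\sin\theta}{L\cos\theta+\beta\sin\theta}+O(\mu).
\]
The leading term is at least $b/L\gg\mu$. This proves the formula for $\gamma_k$ and shows that $\gamma_k>0$.

For $k=0$ we have $W=0$, so $V=1+\E$. This forces $L\ge b/\mu^2$, and $r$ is exponentially small in $1/\mu^2$. Hence
\[
L=\frac1{\nu_2X(0)\mu^2}+o(1)=L_0+o(1),\qquad\gamma=\frac{\delta\Delta_0}{\nu_2Lr}+O(\mu^2)>0 .
\]
This gives (\ref{g0}) and completes (a) and (b).

For (c), fix $\mu$ and let $k\to\infty$. The bound $rL\ge b\mu$ keeps the zero in a compact interval of positive $r$. On this interval, $T=r/|u_k|\to0$ and $R(u_k)\to0$. So $\Gamma$ converges uniformly to the expression (\ref{Gamma}) with $\theta=\beta=\pi/2$, $L=\ln(2\omega_D/r)$ and $\E=0$. This limit is $\Gamma_0(ir)$, where the analytic function $\Gamma_0(\Delta_2)$ is obtained by eliminating $\Delta_1$ from (\ref{gap0}).

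The argument of Step (iv) shows that $\re\Gamma_0(ir)$ has a unique zero $r_c$ in $(0,2d]$, with $\re[i\Gamma_0'(ir_c)]>0$. Hence $T_k|u_k|\to r_c$ and $\gamma_k\to\gamma_c=\im\Gamma_0(ir_c)$. Differentiating $\Gamma_0(\Delta_2)=i\gamma$ gives $a=-\re[1/(i\Gamma_0')]<0$. Regularity follows from the estimate in the next subsection, with $h=1$. The small-$\mu$ forms of $\gamma_c$ and $r_c$ follow by letting $k\to\infty$ in (\ref{gk}).

\subsection{Connection to the Hermitian model and winding number}
Start from case (A) with $\lambda=1$ and decrease $\lambda$ to zero. Then, in case (C), move $u$ along its segment or arc to the real axis. Step (iv) gives a continuous path of proximity solutions. At its end, $\Delta_1$, $\Delta_2$ and $\Gamma$ are real, so $\gamma=0$.

We check that $\gamma$ does not vanish earlier. If $\gamma=0$, then $\Delta_2=\mu\Psi_1$. At fixed $T$, the first gap equation expresses $\Psi_1$ as an analytic function of $\mu\Psi_2$. This function is close to $\Delta_0/g$, is real on the real axis, and has a bounded derivative. With (\ref{beta}), this gives
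\[
\theta/2\le\arg\Delta_2=\arg\Psi_1\le C\mu|\im\Psi_2|\le C\mu\theta ,
\]
which forces $\theta=0$.

Next, put $\Psi_j'=\partial\Psi_j/\partial\Delta_j=\nu_j[f_j-h(\Delta_j/T)]$. The Jacobian of (\ref{two}) is
\[
J=(1-g\Psi_1')(1-i\gamma\Psi_2')-\mu^2\Psi_1'\Psi_2' .
\]
Along the path, $|1-g\Psi_1'|\ge b$, $|\Psi_1'|\le C$ and $\Psi_2'=\nu_2(L+O(1))$. Since $\arg\Psi_2'$ is small,
\[
|1/\Psi_2'-i\gamma|\ge b\,(|\gamma|+1/L).
\]
The second gap equation gives
\[
b\mu\le\mu|\Psi_1|=|\Psi_2|\,\big|(\nu_2f_2)^{-1}-i\gamma\big|\le C\,(|\gamma|+1/L).
\]
Therefore $|J/\Psi_2'|\ge b\mu-C\mu^2>0$. This proves (d).

Since $J\ne0$, the $k$th solution continues smoothly in $T$ and analytically in a complex coupling $G_{22}$. By construction, $\rho$ vanishes when $G_{22}=\Gamma(T)$. At $(\gamma_k,T_k)$ we thus have
\[
d\rho=\frac{\partial\rho}{\partial G_{22}}\,\big(i\,d\gamma-\Gamma'(T_k)\,dT\big).
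\]
The real Jacobian of $(\gamma,T)\mapsto\rho$ is therefore $|\partial\rho/\partial G_{22}|^2\,\re\Gamma'(T_k)$, and $\re\Gamma'(T_k)>0$ by (\ref{mono}).

It remains to show that $\partial\rho/\partial G_{22}\neq0$. At fixed $T$, the gap equations give
\[
\frac{d\Delta_2}{dG_{22}}=\frac{(1-g\Psi_1')\Psi_2}J\ne0,\qquad
\frac{d\Delta_1}{d\Delta_2}=\frac{\mu\Psi_2'}{1-g\Psi_1'}=O(\mu L).
\]
Hence $T\,d\rho/d\Delta_2=w_2h'(u_k(z))+O(e^{-b/T})$. This is nonzero, because $|h'(u_k(z))|=1/|u_k'(z)|\ge b$. This proves (e). \qed

\section{Consistency check}\label{app:check}
For $|u|\ll1$, Eq.~(\ref{h}) gives $h(u)\simeq7\zeta(3)u^2/4\pi^2$. Thus $\alpha_j$ reduces to the standard Ginzburg-Landau coefficient $7\zeta(3)\nu_jv_j^2/48\pi^2T^2$. Equations (\ref{M}) and (\ref{rho}) then have the same structure as the mass matrix and London equation of Ref.~\cite{taira}. Our $\Delta_1$ and $\Delta_2$ are the entries of the Bogoliubov matrices, called combined fields there.

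Equation (\ref{nogo}) excludes a breakdown near the BCS critical temperature for small $\mu$, whereas Ref.~\cite{taira} reports one. The difference can be resolved within the formulas of that paper. Its London coefficient is proportional to
\[
1+\frac{\nu_2}{\nu_1}\left(-\delta+\frac{i\epsilon r_1}{r_2+i/\gamma}\right)^2,\qquad\epsilon=\frac\mu\gamma ,
\]
where $r_1,r_2>0$ are normal-state pair susceptibilities with $r_1/r_2=\nu_1/\nu_2$. The second term has modulus at most $(\nu_2/\nu_1)(\delta+\epsilon\nu_1/\nu_2)^2$. This is small for $\epsilon\ll\delta\ll1$, and it is below $0.02$ for the parameters plotted there. The coefficient therefore cannot vanish in that regime, in agreement with (\ref{nogo}). The exceptional temperature of Ref.~\cite{taira} solves one real combination of the two conditions $\re\rho=\im\rho=0$, while the points of Theorem~\ref{th:two} solve both.

\end{document}
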